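\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}

\newcommand{\G}{{\cal G}}
\newcommand{\F}{{\cal F}}
\newcommand{\Sy}{{\rm Sym}}
\newcommand{\Al}{{\rm Alt}}
\newcommand{\gD}{\Delta}
\newcommand{\gG}{\Gamma}
\newcommand{\gO}{\Omega}
\newcommand{\pf}{\noindent{\it Proof:\,} }
\newcommand{\dne}{\hfill $\Box$ \bigskip}

\begin{document}

\title{\sc On the Number of Unordered Relations Needed to Define an Orbit Closed Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A {\it relation group} is the full automorphism group of a family of subsets of a finite set. Dalla Volta and Siemons proved that a primitive group is a relation group if and only if it is orbit closed. We prove that there is an absolute constant $c$ such that an arbitrary finite permutation group is orbit closed if and only if it is an intersection of at most $c$ relation groups. One cannot take $c=1$, even apart from finitely many exceptions: there are transitive counterexamples in every degree divisible by $4$. This settles a problem going back to Clote and Kranakis.

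A single relation does suffice for every $k$-closed group of degree $n$ with $k\leq n/2-O(\log^2n)$. It also suffices for every orbit closed transitive group which induces a primitive group, neither alternating nor symmetric, on a block whose size exceeds an absolute constant.
\end{abstract}

\section{Introduction}

Let $\gO$ be a set of size $n$ with power set $P(\gO)$. A family $R\subseteq P(\gO)$ is an (unordered) {\it relation}, and the groups
$$\G(R):=\{\,g\in\Sy(\gO)\,:\,R^{g}=R\,\}$$
are the {\it relation groups} on $\gO$. The {\it orbit closure} $G^*$ of $G\subseteq\Sy(\gO)$ consists of the permutations that preserve every $G$-orbit on $P(\gO)$. Every relation group is {\it orbit closed}, that is, equal to its orbit closure. Dalla Volta and Siemons \cite[Theorem 4.2, Corollary 4.3]{DS} determined the primitive relation groups and deduced that the converse holds for primitive groups. They also showed that many imprimitive groups are relation groups, for instance when the blocks are large compared to their number and the group induced on a block is primitive but not alternating or symmetric \cite[Corollary 6.2]{DS}.

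Our main result, Theorem~\ref{main}, removes the assumption of primitivity: for {\it every} finite permutation group $G$ we have $G^*=\G(R_1)\cap\dots\cap\G(R_c)$ for suitable relations $R_i$, where $c$ is an absolute constant. By Theorem~\ref{example} there are infinitely many transitive groups for which one relation is not enough. Such groups are nevertheless extreme. Theorem~\ref{random} shows that $G$ is a relation group as soon as it is determined by its orbits on $k$-sets for some $k\leq \frac n2-\lceil14\log_2^2n\rceil$. In Theorem~\ref{blocks} we extend the equivalence of `orbit closed' and `relation group' to all subgroups of the imprimitive groups just mentioned, now with an absolute lower bound on the block size. The number of blocks and the action on them are arbitrary. We do not compute the absolute constants, so the results of \cite{DS} for small degrees and small blocks are not superseded.

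The question also has a history in the theory of Boolean functions. There $BGR(k)$ is the class of invariance groups of maps $\{0,1\}^n\to\{1,\dots,k\}$, so that $BGR(2)$ is the class of relation groups and $BGR=\bigcup_k BGR(k)$ that of orbit closed groups. Clote and Kranakis \cite{CK} asserted that $BGR=BGR(2)$, but Kisielewicz \cite{Kis} observed that the Klein group of degree $4$ is a counterexample. Grech and Kisielewicz proved that there is no other one among the subgroups of direct sums of regular groups \cite{GK1}, and none among simple groups \cite{GK2}. Whether there are only a few exceptions is one of the two main open problems listed in \cite{GK1}, and it is conjectured in \cite{GK2} that this is so. Bubboloni and Nardi \cite{BN} record that the Klein group is the only known exception and that finiteness is open. (An infinite family is claimed in \cite[Corollary 5.3]{DS}. However, the groups $C_3\wr L$ used there have the same orbits on subsets as $S_3\wr L$, and so are not orbit closed.) In this language we prove that $BGR\setminus BGR(2)$ is infinite, and that $BGR=BGR(k)$ for an absolute constant $k$.

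The method of \cite{DS} needs a regular set, which a general group does not have. We use a random relation to control all subsets except those of size close to $\frac n2$. Near the middle we show that an orbit can only split into boundedly many pieces at a time (Theorem~\ref{split}). The classification of finite simple groups is used in Sections 5--7, but not in Sections 3 and 4.

\section{Prerequisites}

Sets and groups are finite, $n=|\gO|$, and $\log$ has base $2$. Statements of \cite{DS} are numbered as in its arXiv version.

\bigskip\noindent
{\bf 1. Closure:}\quad The {\it $k$-closure} $G^{\{k\}}$ is the largest group with the same orbits as $G$ on the $k$-subsets of $\gO$, and $G$ is {\it $k$-closed} if $G=G^{\{k\}}$. Note that $G\subseteq\G(R)$ implies $G^*\subseteq\G(R)$.

\begin{thm}\label{sie}
{\rm (Siemons \cite{Sie})}\quad Let $k\leq\ell$ and $k+\ell\leq n$. Two groups with the same orbits on $\ell$-sets have the same orbits on $k$-sets. Hence $G^{\{\ell\}}\subseteq G^{\{k\}}$ and $G^*=G^{\{\lfloor n/2\rfloor\}}$.
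\end{thm}

\noindent
{\bf 2. Primitive Groups:}\quad A subset is {\it regular} for a group if its setwise stabilizer is trivial.

\begin{thm}\label{prim}
(i) {\rm (Mar\'oti \cite{Mar})} A primitive group $Q$ of degree $b$ not containing $A_b$ has order less than $50\,b^{\sqrt b}$.\\
(ii) {\rm (Cameron \cite{Cam}, see also \cite{BC})} For such groups $Q$ the proportion of subsets which are regular tends to $1$ as $b\to\infty$, uniformly in $Q$.\\
(iii) {\rm (Seress \cite{Ser})} If primitive groups $Q\subsetneq Q'$ of degree $b\geq11$ have the same orbits on subsets then $Q=A_b$ and $Q'=S_b$.
\end{thm}

We use three further standard facts. Finite simple groups are $2$-generated. For $\mu\geq10$ a proper subgroup of $A_\mu$ of index less than $\binom\mu2$ is a point stabilizer \cite[Theorem 5.2A]{DM}. A subdirect product of isomorphic non-abelian simple groups is a direct product of full diagonal subgroups, one for each class of a partition of the factors (Scott's lemma).

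\bigskip\noindent
{\bf 3. Critical Sets:}\quad Let $K$ act on $\gO$ and let it act transitively on a second set $\gG$, with point stabilizer $G$. For $x\subseteq\gO$ put
$$\nu(x):=\mbox{number of $K_x$-orbits on $\gG$}=\mbox{number of $G$-orbits in $x^K$}.$$
By the second description we may replace $G$ and $K$ by their images in $\Sy(\gO)$ without changing $\nu$. When groups $G\subseteq K$ are given, $\gG$ is the coset space. We call $x$ {\it split} if $\nu(x)>1$, and {\it critical} if it is a split set of least size. Complements of split sets are split, so a critical set has $1\leq|x|\leq\frac n2$.

Let $\F(\gO)$ be the space of complex functions on $P(\gO)$ with its standard inner product. A linear operator on $\F(\gO)$ is {\it lowering} if, for each $j$, it maps functions supported on $j$-sets to functions supported on smaller sets. The next lemma is the inclusion--exclusion argument of Lov\'asz, M\"uller and Nash-Williams from reconstruction theory, see \cite{Mul}. Part (iii) of Lemma~\ref{crit} is its usual consequence.

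\begin{lem}\label{support}
Let $f\neq0$ be supported on $j$-sets and suppose that $\sum_{y\supseteq z}f(y)=0$ whenever $|z|<j$. Then the support of $f$ has at least $2^j$ members.
\end{lem}

\pf Let $f(x)\neq0$. For each $u\subseteq x$ we have
$$\sum_{y\cap x=u}f(y)=\sum_{u\subseteq z\subseteq x}(-1)^{|z\setminus u|}\sum_{y\supseteq z}f(y)=\pm f(x).$$
So some $y$ in the support meets $x$ in $u$. \dne

\begin{lem}\label{crit}
Let $x$ be critical for $G\subseteq K$. Then\\
(i) \,$\nu(x)\leq n$;\\
(ii) if $f$ is $G$-invariant, supported on $x^K$ and of sum zero, then $Tf=0$ for every lowering operator $T$ that commutes with $K$;\\
(iii) $|G|\geq2^{|x|-1}$.\\
In particular, if $k\leq \frac n2$ then every group $G$ of order less than $2^k$ has $G^{\{k\}}=G^*$.
\end{lem}

\pf (i) Let $\alpha\in x$ and $z=x\setminus\{\alpha\}$. Then $K_z$ is transitive on $\gG$, and $K_z\cap K_\alpha$ is a subgroup of $K_x$ of index at most $n$ in $K_z$.

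(ii) The function $Tf$ is $G$-invariant and supported on sets which are not split, so it is $K$-invariant. It therefore equals its average over $K$. This is zero because the average of $f$ is zero.

(iii) Take distinct $G$-orbits $O,O'\subseteq x^K$. By (ii), Lemma~\ref{support} applies to $1_O/|O|-1_{O'}/|O'|$, so $2|G|\geq2^{|x|}$. For the last statement take $K=G^{\{k\}}$, where a critical set would have size at least $k+1$. \dne

\noindent
{\bf 4. Substitution:}\quad Subsets are regarded as colourings with two colours. Using colourings of one block as colours for the set of blocks is a standard device for constructing regular sets, see Gluck \cite{Glu}. We need the following form of it.

Let $K$ be transitive on $\gO$ with a block $\gD$. Let $\psi_1,\dots,\psi_t$ be colourings of $\gD$ that lie in different $K_\gD$-orbits and have the same stabilizer in $K_\gD$. Given a colouring $\varphi$ of $\gO$, let $I$ be the set of blocks $B$ such that $B=\gD^g$ and $\varphi|_B=\psi_i^g$ for some $g\in K$ and some $i$. For $\theta:I\to\{1,\dots,t\}$ obtain $\varphi_\theta$ from $\varphi$ by replacing $\psi_i^g$ with $\psi_{\theta(B)}^g$ on each $B\in I$. This does not depend on the choice of $g$, and $\varphi$ is one of the $\varphi_\theta$.

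\begin{lem}\label{subst}
There is a subgroup $U\subseteq K$ preserving $I$ such that $K_{\varphi_\theta}=U_\theta$ for all $\theta$.
\end{lem}

\pf Let $\varphi_1$ belong to the constant map $1$ and let $U$ be its stabilizer. The colouring $\varphi_\theta$ and the pair $(\varphi_1,\theta)$ determine each other by $K$-invariant rules. \dne

\section{Orbit Closed Groups which are not Relation Groups}

\begin{thm}\label{example}
Let $L\subseteq S_m$ be such that $S_4\wr L$ is orbit closed on $4m$ points. Then $A_4\wr L$ has a subgroup $G$ of index $3$ which is orbit closed but not a relation group. If $L$ is transitive then so is $G$.
\end{thm}

\begin{cor}
In every degree $n$ divisible by $4$ there is a transitive orbit closed group which is not a relation group. If $n$ is a power of $2$ then it can be chosen to be solvable.
\end{cor}

\noindent{\it Proof of the Corollary:}\, Take for $L$ either $S_m$ or an iterated wreath product of groups of order $2$. In both cases $S_4\wr L=\G(R)$, where $R$ is the family of all its blocks. \dne

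\noindent{\it Proof of Theorem~\ref{example}:}\, Label the three partitions of a $4$-set into two pairs by the elements of $\mathbb Z_3$, and give each pair the label of its partition. An element $g\in S_4$ acts on labels as $i\mapsto\varepsilon(g)i+\gamma(g)$, where $\varepsilon(g)$ is the sign of $g$. All six affine maps occur. On $A_4$ the map $\gamma$ is a homomorphism whose kernel is the Klein group $V$. Put $W=S_4\wr L$ and
$$G:=\big\{\,(g_1,\dots,g_m;\ell)\in A_4\wr L\,:\,\gamma(g_1)+\dots+\gamma(g_m)=0\,\big\}.$$
This is a normal subgroup of index $3$ in $A_4\wr L$. It contains $V\wr L$, so it is transitive if $L$ is. Let $Y$ be the $W$-orbit of the sets that meet every block in a pair. For $i\in\mathbb Z_3$ let $Y_i$ consist of those members of $Y$ whose $m$ labels have sum $i$.

Since $A_4$ is transitive on the subsets of each size, $A_4\wr L$ and $W$ have the same orbits on subsets. A set $x\notin Y$ meets some block in $0,1,3$ or $4$ points, and so it is fixed by a $3$-cycle on that block. This $3$-cycle generates $A_4\wr L$ modulo $G$, whence $x^G=x^W$. On $Y$ an element of $A_4\wr L$ adds $\sum\gamma(g_r)$ to the label sum. Hence the remaining $G$-orbits are $Y_0,Y_1,Y_2$.

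Now $G^*\subseteq W^*=W$. If $(g_1,\dots,g_m;\ell)\in W$ fixes each $Y_i$ then $\sum_r(\varepsilon(g_r)i_r+\gamma(g_r))=\sum_ri_r$ for all $i_1,\dots,i_m\in\mathbb Z_3$. This forces $\sum\gamma(g_r)=0$ and $\varepsilon(g_r)=1$ for all $r$. Thus $G^*=G$.

Finally let $R$ be $G$-invariant and put $J=\{i:Y_i\subseteq R\}$. Like every subset of $\mathbb Z_3$, the set $J$ satisfies $a-J=J$ for some $a$. Choose odd permutations $g_1,\dots,g_m$ with $\sum\gamma(g_r)=a$. Then $(g_1,\dots,g_m;1)$ maps $Y_i$ to $Y_{a-i}$ and fixes all other $G$-orbits. It therefore lies in $\G(R)\setminus G$. \dne

\section{Groups which are $k$-Closed}

From now on let $n\geq2$ and $w:=\lceil14\log^2n\rceil$.

\begin{thm}\label{random}
Let $G\subseteq\Sy(\gO)$ and $0\leq k\leq\frac n2-w$. Then there is a relation $R$, whose members have sizes between $k$ and $k+w$, such that $G\subseteq\G(R)\subseteq G^{\{k\}}$. In particular, if $G$ is $k$-closed then it is a relation group.
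\end{thm}

Together with Lemma~\ref{crit} this gives

\begin{cor}
An orbit closed group of degree $n$ and order less than $2^{\lfloor n/2\rfloor-w}$ is a relation group.
\end{cor}

\noindent{\sc Comment:}\, The groups of Theorem~\ref{example} are $\frac n2$-closed, so the range of $k$ is best possible up to the term $w$. For primitive groups Babai and Cameron \cite{BC} used one random orbit. Here we use a random union of orbits.

\medskip\noindent{\it Proof of Theorem~\ref{random}:}\, The hypothesis forces $n\geq28$. Put $\lambda=\log n!$ and $\kappa=10\log n$, and note that $\lambda+2\leq n^2/2$. For a group $H\supseteq G$ and $k\leq j\leq k+w$ let $\delta_j(H)$ be the number of $G$-orbits minus the number of $H$-orbits on $j$-sets. Put $\sigma_j(H)=\delta_k(H)+\dots+\delta_j(H)$.

We first bound the number of partitions of the $j$-sets which arise as the orbits of a group $H\supseteq G$ with $\delta_j(H)=\delta\geq1$. The group generated by all these $H$ is generated by at most $\lambda$ of them, since the order at least doubles whenever it grows. Each of these moves at most $2\delta$ of the $G$-orbits on $j$-sets. Hence there is a collection of at most $2\delta\lambda$ orbits of $G$ outside which none of the groups $H$ moves an orbit. The partition belonging to $H$ arises by merging $\delta$ pairs from this collection. So there are at most $(2\delta\lambda)^{2\delta}$ partitions, and this is at most $n^{8\delta}$ if $\delta\leq\lambda+2$.

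Include each $G$-orbit of sets of size $k,\dots,k+w$ in $R$ independently with probability $\frac12$. The event that $H$ preserves the part of $R$ of sizes $k,\dots,j$ has probability $2^{-\sigma_j(H)}$. By Theorem~\ref{sie} this event, and the number $\sigma_j(H)$, depend only on the orbits of $H$ on $j$-sets. Consider the following two possibilities for a group $H=\langle G,g\rangle$ with $g\in\G(R)$:

\smallskip
(a) $\sigma_{k+w}(H)\geq\lambda+2$;

(b) for some $j$ we have $1\leq\delta_j(H)\leq\lambda+2$ and $\sigma_j(H)\geq\kappa\,\delta_j(H)$.

\smallskip\noindent
The probability that (a) holds for some $g$ is at most $n!\,2^{-\lambda-2}=\frac14$. For (b) it is at most $n\sum_{\delta\geq1}n^{8\delta}n^{-10\delta}<\frac12$. Fix $R$ for which neither occurs.

Suppose that $g\in\G(R)\setminus G^{\{k\}}$ and let $H=\langle G,g\rangle$. By Theorem~\ref{sie} all $\delta_j(H)$ are positive. As (a) fails they are less than $\lambda+2$, and as (b) fails we have $\delta_j(H)>\sigma_j(H)/\kappa$. Thus $\sigma_{j-1}(H)<(1-1/\kappa)\sigma_j(H)$ for $k<j\leq k+w$. Since $w/\kappa\geq1.4\log n>2\ln n$ we obtain
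$$1\leq\sigma_k(H)<e^{-w/\kappa}(\lambda+2)<1,$$
a contradiction. \dne

\section{The Splitting of Critical Sets}

Put $h(t)=(1+\frac13\ln t)^3$ for real $t\geq1$, and $h(0)=0$. Then $h$ is increasing and $h(t)/t$ is decreasing, and we have
$$h(t)\leq t,\qquad h(s+t)\leq h(s)+h(t),\qquad h(st)\leq h(s)h(t).$$

\begin{thm}\label{split}
There is an absolute constant $N$ with the following property. If $G\subseteq K$ act on a set of size $n$ and $x$ is a critical set with $\nu(x)\geq N$, then $n-2|x|\geq h(n)$.
\end{thm}

The proof requires a suitable block system. Here $\gD=\gO$ counts as a block, and $K^\gD_\gD$ is the group induced on $\gD$ by its stabilizer.

\begin{lem}\label{structure}
Let $b_0$ be a sufficiently large constant. Every transitive group $K\subseteq\Sy(\gO)$ has a block $\gD$ of size $b\geq2$ for which one of the following holds:\\
(a) $b\leq b_0$;\\
(b) $b>b_0$ and $|K^\gD_\gD|\leq2^{b/20}$;\\
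(c) $b>b_0$ and $K$ contains $\Al(\gD)$, acting trivially outside $\gD$;\\
(d) $b=uv$ with $b_0<v\leq u$ and $v<40\log u$. There are two further block systems, of `rows' of size $u$ and `columns' of size $v$. The set $\gD$ is a union of $v$ rows and also of $u$ columns, and each of these rows meets each of these columns in one point.
\end{lem}

\pf Let $M$ be a minimal normal subgroup of $K$, a direct power of a simple group $T$. Let $\gD$ be an $M$-orbit. We may assume that $b=|\gD|>b_0$. The transitive group $L=M^\gD\simeq T^r$ is normal in $Q=K^\gD_\gD$ and its centralizer is semiregular, so $|Q|\leq b\,|{\rm Aut}\,L|$. If $T$ is abelian then $|{\rm Aut}\,L|\leq b^{\log b}$ and (b) holds.

Let $T$ be non-abelian and let $\mu$ be the least index of a proper subgroup of $T$. Choose a minimal set $T_1,\dots,T_s$ of factors of $L$ with transitive product. By minimality the orbit length of $T_1\times\dots\times T_i$ increases with each $i$, and hence by a factor of at least $\mu$. So $\mu^s\leq b$. The remaining factors centralize a transitive group, so $|T|^{r-s}\leq b$. Hence $r\leq2\log b$. Also $|{\rm Aut}\,L|\leq|T|^{2r}r!$, as $T$ is $2$-generated.

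If $T\not\simeq A_\mu$ then $|T|<50\,b^{\sqrt b}$ by Theorem~\ref{prim}(i). If $T\simeq A_\mu$ with $\mu\leq2\sqrt b$ then $|T|\leq(4b)^{\sqrt b}$. In both cases $\log|Q|=O(\sqrt b\log^2b)$, and (b) holds. Otherwise $T\simeq A_\mu$ and $b<\mu^2/4$. Then $r=s=1$, and $b<\binom\mu2$ gives $L=\Al(\gD)$.

In this last case exactly one simple factor of $M$ acts non-trivially on each $M$-orbit, so the supports of the factors form a block system. If each support is a single $M$-orbit then (c) holds. If not, consider the $K$-invariant equivalence relation $M_\alpha=M_\beta$. Each class lies in one support. It meets every $M$-orbit there exactly once, since all subgroups of index $b$ in $A_b$ are point stabilizers. So a support is a grid formed by two block systems, with sides $u\geq v\geq2$ say, and the group induced on it has order at most $u!\,v!\leq2^{2u\log u}$. If $v\leq b_0$ then (a) holds for the smaller blocks. If $v>b_0$ then the support satisfies (b) or (d), according as $v\geq40\log u$ or not. \dne

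\noindent{\it Proof of Theorem~\ref{split}:}\, Fix $b_0\geq28$ as in the lemma, and so large that for all $b>b_0$ there is a prime between $\frac34b+1$ and $b$, and
$$\frac b2\geq h(2b^2),\qquad2^{b/10}\geq h(b\,2^{b+1}),\qquad\binom b{\lfloor b/4\rfloor}>50\,b^{\sqrt b}.$$
Put $c_0=b_0(b_0+1)(4b_0^3)^{b_0}$. Choose $N\geq2b_0$ so that for all $n\geq N$
\begin{equation}\label{large}
\frac n2\geq h(n)\quad\mbox{and}\quad2h(n/t)\geq h(n)\ \mbox{ for }1\leq t\leq\max\{c_0,\,1568\,(40\log n)^6\},
\end{equation}
the maximum being at most $n$.

We use induction on $n$, and may assume that $K\subseteq\Sy(\gO)$. Write $D=n-2|x|$ and $Y=x^K$. By Lemma~\ref{crit}(i) we have $n\geq N$, so by (\ref{large}) we may assume that $|x|>\frac n4$.

\medskip\noindent{\sc Step 1: Reduction to transitive groups.}\, Suppose that $K$ has several orbits $\gO_i$, of sizes $n_i$, and put $x_i=x\cap\gO_i$. If $x_i\neq\emptyset$ then $U=K_{x\setminus x_i}$ is transitive on $\gG$, and $U_y=K_{y\cup(x\setminus x_i)}$ for $y\subseteq\gO_i$. So $x_i$ is critical for $U$ acting on $\gO_i$ and $\gG$, with the same value of $\nu$. By induction $n_i-2|x_i|\geq h(n_i)$, and this also holds if $x_i=\emptyset$. Summing gives $D\geq h(n)$. From now on $K$ is transitive.

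\medskip\noindent{\sc Step 2: Complementing blocks.}\, Take any system of $m$ blocks of size $b\geq2$. Let $\gD$ be one of them and put $Q=K_\gD^\gD$. A {\it type} is a $Q$-orbit $\tau$ on $P(\gD)$. Its members have a common size $|\tau|$, and their complements form a type $\bar\tau$. Through the action of $K$ every subset of a block has a type. Let $a(\tau)$ be the number of blocks $B$ for which $x\cap B$ has type $\tau$, and $a_j$ the number for which $|x\cap B|=j$. These numbers are the same for all members of $Y$.

Let $|\tau|<\frac b2$ and apply Lemma~\ref{subst} to $x$, using a member of $\tau$ and its complement. We obtain a set $I$ of $a(\tau)+a(\bar\tau)<n$ blocks and a group $U$. For each $J\subseteq I$ we obtain a set $x_J$, of type $\bar\tau$ on $J$ and $\tau$ on $I\setminus J$, with $K_{x_J}=U_J$. The size of $x_J$ is a strictly increasing function of $|J|$. Let $x=x_J$. If $J\neq\emptyset$ then $U$ is transitive on $\gG$, and $J$ is critical for $U$ acting on $I$ and $\gG$, with the same value of $\nu$. By induction $a(\tau)-a(\bar\tau)\geq h(a(\tau)+a(\bar\tau))$. This also holds if $J=\emptyset$. Therefore
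\begin{equation}\label{flip}
D=\sum_{|\tau|<b/2}(b-2|\tau|)\big(a(\tau)-a(\bar\tau)\big)\geq\sum_{|\tau|<b/2}(b-2|\tau|)\,h\big(a(\tau)+a(\bar\tau)\big).
\end{equation}
By subadditivity it follows for $\rho>0$ and $s\geq1$ that
\begin{equation}\label{unbal}
D\geq\rho\,h(s)\quad\mbox{if at least $s$ blocks $B$ have }\big|b-2|x\cap B|\big|\geq\rho.
\end{equation}
Call $B$ {\it light} if $|x\cap B|\leq\frac b4$. For $b>b_0$ we have $\frac b2\,h(\lceil\frac m{2b}\rceil)\geq h(2b^2)\,h(\lceil\frac m{2b}\rceil)\geq h(n)$. Hence
\begin{equation}\label{light}
D\geq h(n)\quad\mbox{if $b>b_0$ and the proportion of light blocks is at least $\tfrac1{2b}$.}
\end{equation}

\medskip\noindent{\sc Step 3: Lowering operators.}\, We keep the notation of Step 2. Let $O$ be a smallest $G$-orbit in $Y$. Put $p=|O|/|Y|\leq1/N$ and $f=1_O-p1_Y$, so that $0<\|f\|^2\leq|O|$. Let $E$ be a lowering operator on $\F(\gD)$ that commutes with $Q$. Transported by $K$, it gives for each block $B$ an operator $E_B$ on $\F(\gO)=\bigotimes_B\F(B)$ which acts on the factor $\F(B)$ only. The sum of the $E_B$ is lowering and commutes with $K$, so $\sum E_Bf=0$ by Lemma~\ref{crit}(ii). For $B\neq B'$ the operator $E_{B'}$ commutes with the adjoint $E_B^*$. Hence the mixed terms cancel in $\|\sum E_B^*f\|^2-\|\sum E_Bf\|^2\geq0$, leaving
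\begin{equation}\label{updown}
\sum_B\|E_Bf\|^2\leq\sum_B\|E_B^*f\|^2.
\end{equation}
(This is a blockwise form of the familiar commutator argument for up and down operators.) We record one consequence.

\smallskip
{\it Let $1\leq e\leq j$ and $q\leq N/2$. Suppose that each of $r$ blocks $B$ with $|x\cap B|=j$ contains $e$ points of $x$ whose deletion leaves a set $z$ with the following property: at most $q$ members of $Y$ arise from $z$ by adding $e$ points of $B$. Then}
\begin{equation}\label{delete}
r\leq4q\,b^{2e}a_{j-e}.
\end{equation}

To see this let $E$ send each $j$-subset of $\gD$ to the sum of its $(j-e)$-subsets, and all other subsets to $0$. The row and column sums of $E$ are at most $b^e$, so its norm is at most $b^e$. Since $E^*$ vanishes on sets of size other than $j-e$, the right side of (\ref{updown}) is at most $b^{2e}a_{j-e}|O|$. The hypothesis on $x$ holds for every $y\in O$, as $y\in x^K$, and gives $r$ pairs $(B,z)$ for each $y$. For these pairs $(E_Bf)(z)\geq1-pq\geq\frac12$, and each pair arises from at most $q$ sets $y$. So the left side of (\ref{updown}) is at least $r|O|/(4q)$. This proves (\ref{delete}).

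\medskip\noindent{\sc Step 4: The four cases of Lemma~\ref{structure}.}

\smallskip
{\it Case (a).} With $e=1$ and $q=b$, inequality (\ref{delete}) gives $a_j\leq4b^3a_{j-1}$ for $1\leq j\leq b$. Hence $n=b\sum a_j\leq c_0a_0$. By (\ref{unbal}) and (\ref{large}) we get $D\geq2h(n/c_0)\geq h(n)$.

\smallskip
{\it Case (b).} By (\ref{light}) we may assume that at least $m/2$ blocks are not light. Decompose $\F(\gD)$ orthogonally into at most $2^b$ irreducible $Q$-modules, each supported on one type. For a summand $X$ let $\pi^X$ be the orthogonal projection onto $X$. The sum of $\|\pi^X_Bf\|^2$, over all $B$ and all $X$ supported on sets of size greater than $b/4$, is at least $\frac m2\|f\|^2$. So one such $X$ has
$$\sum_B\|\pi_B^Xf\|^2\geq m2^{-b-1}\|f\|^2.$$
Call a type $\tau$ {\it good} if $|\tau|\leq b/4$ and $\tau$ supports a copy of $X$. For good $\tau$ let $E$ be $\pi^X$ followed by a $Q$-equivariant isometry onto this copy. The right side of (\ref{updown}) is then at most $a(\tau)\|f\|^2$. Hence $a(\tau)\geq m2^{-b-1}$.

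We claim that there are at least $2^{b/10}$ good types. Take a type of least size $j$ that supports a copy $X'$ of $X$, and let $\phi\in X'$ and $z_0$ satisfy $\phi(z_0)\neq0$. By the choice of $j$ every lowering operator commuting with $Q$ vanishes on $X'$. So Lemma~\ref{support} gives $2^j\leq|Q|$, and $j\leq b/20$. Put $\Phi(y)=\sum_{z\subseteq y}\phi(z)$. For every $y$ disjoint from $z_0$ we have
$$\sum_{z\subseteq z_0}(-1)^{|z_0\setminus z|}\,\Phi(y\cup z)=\phi(z_0)\neq0.$$
Let $y$ run over the subsets of a fixed $\lfloor b/5\rfloor$-set disjoint from $z_0$. We find that $\Phi$ is non-zero on at least $2^{\lfloor b/5\rfloor}$ sets of size at most $b/4$. These belong to at least $2^{\lfloor b/5\rfloor}/|Q|\geq2^{b/10}$ types. For each such type $\tau$ the map $\phi\mapsto\Phi|_\tau$ is a non-zero $Q$-homomorphism on $X'$, so $\tau$ is good. This proves the claim. Now (\ref{flip}) yields
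$$D\geq2^{b/10}\,h(\lceil m2^{-b-1}\rceil)\geq h(b\,2^{b+1})\,h(\lceil m2^{-b-1}\rceil)\geq h(n).$$

\smallskip
{\it Case (c).} Here $A=\prod_B\Al(B)$ is a normal subgroup of $K$. We show that $A\subseteq G$, using the fact that $G$ and $K$ have the same orbits on sets of size at most $n/4$. First, $G$ is transitive, and $G^\gD_\gD$ is transitive on the $j$-subsets of $\gD$ for $j\leq b/4$. So $G^\gD_\gD$ is primitive of order greater than $50\,b^{\sqrt b}$, and hence contains $\Al(\gD)$. The projection of $G\cap A$ to $\Al(\gD)$ is normal in $G_\gD^\gD$. Thus $G\cap A$ is either trivial or a product of diagonal subgroups, which $G$ permutes transitively. If $A\not\subseteq G$ it follows that $|G|$ divides $(b!)^{\lfloor m/2\rfloor}\,2^m\,m!$.

Take a prime $\ell$ with $\frac34b+1\leq\ell\leq b$ and put $j=b-\ell+1\leq b/4$, so that $\ell$ divides $\binom bj$. The $\binom bj^m$ sets that meet every block in $j$ points form a $K$-orbit, and hence a $G$-orbit. So $\ell^m$ divides $|G|$. But the exponent of $\ell$ in $(b!)^{\lfloor m/2\rfloor}\,2^m\,m!$ is at most $\frac m2+\frac m{\ell-1}<m$. Therefore $A\subseteq G$, and $A$ acts trivially on $\gG$.

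For any set $y$ the group $AK_y$ is the stabilizer in $K$ of the function $B\mapsto|y\cap B|$. Given $i<j$, alter $x$ so that the blocks which met it in $i$ points now meet it in $j$ points, and conversely. This leaves $AK_x$ unchanged, so the new set is split. Its size is $|x|+(j-i)(a_i-a_j)$, whence $a_i\geq a_j$. So at least a quarter of the blocks are light, and (\ref{light}) applies.

\smallskip
{\it Case (d).} Call the $n/(uv)$ images of $\gD$ {\it grids}. If at least half of them contain a light row then (\ref{light}) applies to the system of rows, since $v\leq u$. So assume that at least half of the grids contain no light row. In such a grid select eight rows with the fewest points of $x$. Together they contain more than $2u$ points of $x$, so at least $u/7$ columns contain two or more of these points.

In one of these columns delete two such points, from rows that met $x$ in $s_1$ and $s_2$ points, and call the result $z$. Suppose that adding two points of the same column to $z$ gives a member of $Y$. The multiset of intersection sizes with the rows is constant on $Y$. So the new points lie in rows that meet $z$ in $s_1-1$ and $s_2-1$ points. The unselected rows of the grid have at least $\max(s_1,s_2)$ points of $z$, so both new points lie in selected rows. There are thus at most $\binom82=28$ possibilities.

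We have found at least $n/(14v)$ such columns. For some $j$ at least $n/(14v^2)$ of them meet $x$ in $j$ points. Apply (\ref{delete}) to the system of columns, with $e=2$ and $q=28$. It follows that both $a_j$ and $a_{j-2}$ are at least $n/(1568\,v^6)$. One of $|v-2j|$ and $|v-2(j-2)|$ is at least $2$. Since $v<40\log n$, (\ref{unbal}) and (\ref{large}) give $D\geq2h(n/(1568\,v^6))\geq h(n)$. \dne

\section{Arbitrary Permutation Groups}

\begin{thm}\label{main}
There is an absolute constant $c$ such that for every finite permutation group $G$ there are relations $R_1,\dots,R_c$ with
$$G^*=\G(R_1)\cap\dots\cap\G(R_c).$$
Thus $G$ is orbit closed if and only if it is an intersection of at most $c$ relation groups, and $BGR=BGR(2^c)$.
\end{thm}

In this section and the next let $k:=\lceil n/2\rceil-1-w$. Fix $n_0$ so that $k\geq n/4$ and $2w<\min\{h(n),\sqrt n\}$ for all $n\geq n_0$. Suppose that $n\geq n_0$ and $G\subseteq K\subseteq G^{\{k\}}$. By Theorem~\ref{sie} a critical set $x$ has size greater than $k$. So Theorem~\ref{split} gives
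\begin{equation}\label{middle}
n-2|x|\leq2w<\sqrt n\qquad\mbox{and}\qquad\nu(x)<N.
\end{equation}

\noindent{\it Proof of Theorem~\ref{main}:}\, For $n<n_0$ take the orbits of $G$ on $P(\gO)$, of which there are at most $2^{n_0}$. Let $n\geq n_0$. By Theorem~\ref{random} there is a relation $R_N$ with $G\subseteq\G(R_N)\subseteq G^{\{k\}}$.

Let $k<j\leq n/2$ and $K=G^{\{j-1\}}$. Every split $j$-set is critical. By (\ref{middle}) each $K$-orbit on $j$-sets therefore consists of fewer than $N$ orbits of $G$. Give these distinct numbers from $1,\dots,N-1$. Having done this for all $j$ and all such $K$-orbits, let $R_i$ be the union of the $G$-orbits with number $i$.

All these relations are preserved by $G^*$. Conversely let $g$ preserve $R_1,\dots,R_N$. Then $g\in G^{\{k\}}$. Each $G$-orbit on $j$-sets is the intersection of a $G^{\{j-1\}}$-orbit with some $R_i$, so $g\in G^{\{j-1\}}$ implies $g\in G^{\{j\}}$. Hence $g\in G^{\{\lfloor n/2\rfloor\}}=G^*$. The last statements follow because an intersection of relation groups is orbit closed, and $c$ relations amount to a map from $P(\gO)$ to $\{0,1\}^c$. \dne

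\section{Imprimitive and Intransitive Relation Groups}

\begin{thm}\label{blocks}
There is an absolute constant $d$ such that $G^*$ is a relation group in each of the following cases:\\
(i) \,$G$ is a subgroup of a transitive group $H$ that has a block $\gD$ with $|\gD|\geq d$, where $H^\gD_\gD$ is primitive and does not contain $\Al(\gD)$;\\
(ii) $G$ has at least $d$ orbits of odd length.\\
In these cases $G$ is a relation group if and only if it is orbit closed.
\end{thm}

\noindent{\sc Comments:}\, 1. In \cite[Corollary 6.2]{DS} the bound on $|\gD|$ grows with the number $m$ of blocks. This provides a regular set for $H_\gD^\gD\wr S_m$ and makes all its subgroups orbit closed. For arbitrary $m$ the passage to $G^*$ is unavoidable, since $H^\gD_\gD\wr A_m$ and $H_\gD^\gD\wr S_m$ have the same orbits on subsets when $m>2^{|\gD|}$.

2. By (ii) every orbit closed group becomes a relation group when $d$ fixed points are added. The idea of storing additional colours on other orbits appears in the theorems on direct sums in \cite{Kis,GK1}.

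\begin{lem}\label{greedy}
Let $n\geq n_0$. Suppose that whenever $G\subseteq K\subseteq G^{\{k\}}$ and $x$ is critical, either $\nu(x)=2$ or there are $2N$ sets in distinct $K$-orbits that all have stabilizer $K_x$. Then $G^*$ is a relation group.
\end{lem}

\pf Taking complements in Theorem~\ref{random} gives a relation $R'$ with $G\subseteq\G(R')\subseteq G^{\{k\}}$ whose members have size greater than $n/2$. Put $K_0=G^{\{k\}}$. As long as $G\subseteq K_i$ has a split set, choose a critical set $x$ and let $O_1,\dots,O_\nu$ be the $G$-orbits in $Y=x^{K_i}$. By (\ref{middle}) we have $\nu<N$.

If $\nu=2$ put $Z_i=Y$ and $R_i=O_1$. Otherwise take the $2N$ sets of the hypothesis and replace those of size greater than $n/2$ by their complements. At least $N$ distinct orbits remain. So there are distinct $K_i$-orbits $Y_1,\dots,Y_\nu$ of sets of size at most $n/2$, with equivariant bijections $Y\to Y_r$. Let $Z_i$ be their union, and let $R_i$ be the union over $r$ of the image of $O_r$ in $Y_r$.

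Let $K_{i+1}$ be the stabilizer of $R_i$ in $K_i$. It contains $G$ and fixes each $O_r$. Thus the members of $Z_i$ are split for $K_i$ but not for $K_{i+1}$. It follows that the $Z_i$ are pairwise disjoint and that the process ends, with a group $K_s\subseteq G^*$.

The relation $R=R'\cup R_0\cup\dots\cup R_{s-1}$ is $G$-invariant. If $g\in\G(R)$ then $g$ preserves $R'$, so $g\in K_0$. If moreover $g\in K_i$ then $g$ preserves $R\cap Z_i=R_i$, so $g\in K_{i+1}$. Hence $\G(R)\subseteq K_s\subseteq G^*\subseteq\G(R)$. \dne

Call a colouring $\varphi:I\to\{1,\dots,t\}$ {\it even} if all $t$ colours occur equally often. If $\varphi$ is uneven then its vector of colour frequencies has at least $t$ distinct rearrangements. Permuting the colours does not change the stabilizer.

\begin{lem}\label{even}
Let $t\geq11$ and let $U$ act on non-empty sets $I$ and $\gG$. If $U_\varphi$ is transitive on $\gG$ for every uneven $\varphi:I\to\{1,\dots,t\}$, then every $U_\varphi$ has at most two orbits on $\gG$.
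\end{lem}

\pf We use induction on $|I|$. A constant colouring shows that $U$ is transitive on $\gG$. Let $U_\varphi$ be intransitive on $\gG$, so that $\varphi$ is even and $|I|\geq t$.

Suppose that $U$ has an orbit $B\neq I$. Permuting the colours on $B$ alone preserves the stabilizer of $\varphi$, so the result is always even. Hence $\varphi$ is even on $B$ and on $I\setminus B$. Induction now applies to the stabilizer of $\varphi|_{I\setminus B}$ acting on $B$.

Next let $U$ be transitive on $I$ with a non-trivial block system. Suppose first that $\varphi$ is even on every block. Let $U'$ be the stabilizer of a block $B$ and of $\varphi|_{I\setminus B}$. If $\varphi|_B$ is replaced by an uneven colouring $\psi$ then the result is uneven, and $B$ is its only uneven block. Its stabilizer is therefore $U'_\psi$, and this group is transitive on $\gG$. By induction $U'_{\varphi|_B}\subseteq U_\varphi$ has at most two orbits on $\gG$.

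Suppose instead that $\varphi$ is uneven on some block. Permuting colours gives colourings $\psi_1,\dots,\psi_t$ of that block, including the given one, with distinct frequency vectors. Lemma~\ref{subst} yields a non-empty set $I'$ of blocks and a group $U'$ with $U_{\varphi_\theta}=U'_\theta$. If $\theta$ is uneven, obtain $\theta'$ from it by interchanging two colours of different frequencies. Then $\varphi_\theta$ and $\varphi_{\theta'}$ have different frequency vectors, so one of them is uneven. Hence $U'_\theta=U'_{\theta'}$ is transitive on $\gG$. As $|I'|<|I|$, induction applies again.

Finally let $U$ be primitive on $I$. Colourings that use at most two colours are uneven. So the stabilizer of a point of $\gG$ has the same orbits as $U$ on the subsets of $I$, and in particular it is primitive on $I$. By Theorem~\ref{prim}(iii) its image has index at most $2$ in $U^I$, and the result follows. \dne

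\noindent{\it Proof of Theorem~\ref{blocks}:}\, Take $d\geq\max\{n_0,2N\}$. We verify the hypothesis of Lemma~\ref{greedy}. Let $G\subseteq K\subseteq G^{\{k\}}$ and let $x$ be critical.

In case (ii) the groups $G$ and $K$ have the same orbits on points. The symmetric differences of $x$ with the orbits of odd length all have stabilizer $K_x$. They lie in distinct $K$-orbits, as their intersection sizes with the point orbits show.

In case (i) put $b=|\gD|$, $m=n/b$, $Q=H_\gD^\gD$ and $W=Q\wr S_m\supseteq H$. For large $d$, Theorem~\ref{prim}(i),(iii) and Lemma~\ref{crit} give $Q^{\{\lfloor b/4\rfloor\}}=Q^*=Q$. An element of $W^{\{k\}}$ permutes the blocks, since it preserves the $W$-orbits on pairs. After multiplication by an element of $W$ it fixes every block, and then it preserves the $Q$-orbits on the $\lfloor b/4\rfloor$-subsets of each block. Hence $W^{\{k\}}=W$ and $K\subseteq W$.

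Put $t=2N$. As $b\to\infty$ the subsets of $\gD$ of size at most $\frac12(b-\sqrt b)$ have a positive limiting proportion, while each single size has proportion $O(b^{-1/2})$. So by Theorem~\ref{prim}(ii), for large $d$ the group $Q$ has regular sets $y_1,\dots,y_t$ with
$$|y_1|<\dots<|y_t|\leq\tfrac12(b-\sqrt b).$$
Apply Lemma~\ref{subst} to $W$, the set $x$ and $y_1,\dots,y_t$, and intersect the resulting group with $K$. We obtain a set $I$ of blocks, sets $x_\theta$ and a group $U\subseteq K$ with $K_{x_\theta}=U_\theta$.

We have $I\neq\emptyset$. Indeed, (\ref{middle}) gives $n-2|x|<m\sqrt b$, so $|x\cap B|>|y_1|$ for some block $B$. Obtain a smaller set $x'$ by replacing $x\cap B$ with a copy of $y_1$. If $I$ were empty then $B$ would be the only block carrying such a copy, and $K_{x'}$ would fix $B$ pointwise. Then $K_{x'}\subseteq K_x$, so $x'$ would be split, a contradiction.

Write $x=x_\theta$. If $\theta$ is uneven then permuting its colours gives $t=2N$ sets with stabilizer $K_x$ in distinct $W$-orbits, as required. Now let $\theta$ be even and let $\eta$ be any uneven colouring of $I$. As the colours of $\eta$ are permuted in all ways, the sizes $|x_\eta|$ have average $|x|$. They are not all equal, because the $|y_i|$ are distinct. So one of these sets is smaller than $x$, and its stabilizer $U_\eta$ is transitive on $\gG$. Lemma~\ref{even} now gives $\nu(x)=2$. \dne

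\section{Closing Remarks and Open Problems}

{\sc The Number of Relations:}\, Theorem~\ref{example} shows that $c\geq2$ in Theorem~\ref{main}, even for transitive solvable groups of large degree. The value of $c$ that comes from our proof is very large.

\begin{itemize}
\item Is every orbit closed group the intersection of two relation groups? Is even $BGR=BGR(3)$?
\end{itemize}

\noindent{\sc The Middle Layers:}\, Each group in Theorem~\ref{example} has the same orbits as $S_4\wr L$ on all subsets of size other than $\frac n2$. By Theorem~\ref{random} any other orbit closed group which is not a relation group must behave similarly: it agrees with a larger group on all subsets whose size differs from $\frac n2$ by more than $O(\log^2n)$.

\begin{itemize}
\item Is every $k$-closed group with $k<\frac n2$ a relation group? In particular, is every orbit closed group of odd degree a relation group?
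\end{itemize}

\end{document}
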